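\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ot}{\otimes}
\newcommand{\si}{\sigma}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\KK}{\mathbb K}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ac}{\mathcal A}
\newcommand{\XX}{\mathbf X}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title[A short proof of the quantum Kostant formula]
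{A short proof of the quantum Kostant formula and the quantum Littlewood
correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jing, Liu and Zhang expressed quantum immanants as traces on weight spaces of
irreducible $U_q(\mathfrak{gl}_n)$-modules, by matching Gelfand--Tsetlin bases
with Young's orthonormal bases. We show that their formula is the equality
$\tr(BC)=\tr(CB)$ for two explicit linear maps. The proof rests on two direct
computations with the generators of the Hecke algebra. It applies to every
finite-dimensional module of the Hecke algebra, over any field and for any
$q\ne0$. For generic $q$, the three quantum Littlewood correspondences and the
$q$-Littlewood--Merris--Watkins and $q$-Goulden--Jackson identities follow,
because traces multiply under tensor products.
\end{abstract}
\maketitle

\section{Introduction}

Replacing the sign in the expansion of a determinant by an irreducible character
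$\chi^\lambda$ of the symmetric group produces the immanant
\[
\Imm_{\chi^\lambda}(A)=\sum_{\si\in\Sym_n}\chi^\lambda(\si)\,
a_{\si(1),1}\cdots a_{\si(n),n},
\]
a function that goes back to Schur \cite{S}. Littlewood \cite{Li} gave three
rules for passing from Schur functions to immanants. Two of them convert
relations among Schur functions into relations among immanants of principal
submatrices. The third evaluates a Schur function at the eigenvalues of a
matrix. The identities of Merris and Watkins \cite{MW} and of Goulden and
Jackson \cite{GJ} are of this kind. In a different direction, Kostant \cite{Ko}
showed that $\Imm_{\chi^\lambda}(A)$ is the trace of $A$ compressed to the zero
weight space of an irreducible representation of $\mathrm{SL}_n$.

Quantum versions of some of these identities were found by Konvalinka and
Skandera \cite{KS}. Jing, Liu and Zhang \cite{JLZ} then defined quantum
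immanants of the submatrices $X_I$, with repeated indices allowed, of the
generator matrix $X$ of $A_q(\Mat_n)$. They quantized Littlewood's three rules
and extended Kostant's formula to all weights \cite[Theorem 3.4]{JLZ}:
\begin{equation}\label{e:main}
\frac{\Imm_{\chi_q^\lambda}(X_I)}{m_{q^2}(I)}
=\tr\,(\Pc_\mu\ot1)\circ\Delta\circ\Pc_\mu\big|_{U^\lambda}.
\end{equation}
Here $q$ is not a root of unity, $U^\lambda$ is the irreducible
$U_q(\mathfrak{gl}_n)$-module of highest weight $\lambda\vdash m$, $\Delta$ is
the coaction, $\Pc_\mu$ projects onto the weight $\mu$ of $I$, and $m_{q^2}(I)$
is a product of $q^2$-factorials.

The proof in \cite{JLZ} determines the image of a basis tensor under each
primitive idempotent of the Hecke algebra $\Hc_m$, in terms of Gelfand--Tsetlin
and Young bases. It uses central elements of $U_q(\mathfrak{gl}_k)$,
Jucys--Murphy elements, the fusion procedure, the Gelfand--Tsetlin formulas and
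a norm computation in skew representations. The later treatments of the
classical case \cite{JLZ2} and the quantum super case \cite{JLZ3} follow the
same method.

In this paper we compute the trace without choosing a basis. For an
$\Hc_m$-module $W$, put $U(W)=\Hom_{\Hc_m}(W,(\KK^n)^{\ot m})$. For generic $q$
and irreducible $W$, this is $U^\lambda$. We write down two linear maps
\[
\iota\colon W^*\to U(W),\qquad \pi\colon U(W)\to W^*
\]
with $\iota\pi=m_{q^2}(I)\Pc_\mu$. They move the trace from $U(W)$ to $W^*$,
where it becomes the sum that defines the immanant. None of the tools listed
above is needed, and neither are idempotents, Schur elements or semisimplicity.
As a result \eqref{e:main}, with its denominator cleared, holds for all $W$ and
all $q\neq0$ (Theorem \ref{t:trace}). The correspondence of bases in
\cite[Lemma 3.7]{JLZ} is neither used nor reproved.

The ingredients are familiar. The map $\iota$ is the Gasch\"utz--Ikeda average,
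for the symmetric algebra $\Hc_m$, of a map of rank one; see \cite[\S7.1]{GP}
and \cite{Br}. Lemma \ref{l:dual} is the standard identity behind such averages,
and Lemma \ref{l:proj} is an operator form of the coset computation in the proof
of \cite[Proposition 3.1]{JLZ}. Both are proved below. That the Schur functions
of a quantum matrix multiply like ordinary Schur functions is known in several
forms \cite{DL2,GPS}. What we contribute is the factorization through $W^*$ and
the resulting proofs.

Section 2 fixes notation, and Section 3 proves the trace formula. Section 4
deduces correspondences I and II. Section 5 treats the $q$-Goulden--Jackson
identities and correspondence III.

\section{Quantum matrices and the Hecke algebra}

\subsection{The algebra $A_q(\Mat_n)$}
Let $\KK$ be a field, $q\in\KK^\times$ and $z=q-q^{-1}$. We call $q$
\emph{generic} if $\KK=\mathbb C$ and $q$ is not a root of unity, or if
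$\KK=\mathbb C(q)$ with $q$ an indeterminate.

The space $M=M_m=(\KK^n)^{\ot m}$ has a standard basis $\ket J$, indexed by the
words $J=(j_1,\dots,j_m)$ in the letters $1,\dots,n$. The dual basis is written
$\bra J$. The \emph{weight} of $J$ is $\mu=(\mu_1,\dots,\mu_n)$, where $\mu_i$
counts the letters equal to $i$. Let $\Pc_\mu=\sum\ket J\bra J$, summed over the
words of weight $\mu$. Define $\check R\in\End(M_2)$ by
\begin{equation}\label{e:R}
\check R\ket{i,j}=
\begin{cases}
\ket{j,i}, & i<j,\\
q\ket{i,i}, & i=j,\\
\ket{j,i}+z\ket{i,j}, & i>j.
\end{cases}
\end{equation}
This matrix is symmetric and preserves weights.

The algebra $A_q=A_q(\Mat_n)$ is generated by the entries of
$X=(x_{ij})_{n\times n}$, with relations $\check RX_1X_2=X_1X_2\check R$. Since
$\check R$ preserves weights, $A_q$ has a $\mathbb Z^n$-grading in which the
degree of $x_{ij}$ is the $i$th unit vector. Put
\[
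\XX=\XX_m=X_1\cdots X_m
=\sum_{J,K}\ket J\bra K\ot x_{j_1k_1}\cdots x_{j_mk_m}\in\End(M)\ot A_q.
\]
The coaction $\Delta\colon M\to M\ot A_q$ is $\Delta(v)=\XX(v\ot1)$.

\subsection{The Hecke algebra $\Hc_m$ and its action on tensors}
The algebra $\Hc_m$ has generators $T_1,\dots,T_{m-1}$, which satisfy the braid
relations and $T_k^2=1+zT_k$. Write $s_k=(k,k+1)$, and let $l(\si)$ be the
number of inversions of $\si\in\Sym_m$. The standard basis $\{T_\si\}$ satisfies
\begin{equation}\label{e:mult}
T_kT_\si=T_{s_k\si},\quad T_{\si^{-1}}T_k=T_{(s_k\si)^{-1}}
\qquad\text{if } l(s_k\si)>l(\si).
\end{equation}
We let $T_k$ act on $M$ as $\check R$ in positions $k,k+1$. As $\check R$ is
symmetric, the operators $T_\si$ and $T_{\si^{-1}}$ are transposes of each
other.

Let $\Sc_m=\End_{\Hc_m}(M)$. It contains every $\Pc_\mu$. The relations of $A_q$
say that $\XX$ commutes with every $T_k$. Expanding $\XX$ along a linear basis
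of $A_q$, we therefore get a finite sum
\begin{equation}\label{e:expand}
\XX=\sum_iF_i\ot a_i,\qquad F_i\in\Sc_m,\quad a_i\in A_q.
\end{equation}
For a finite-dimensional $\Sc_m$-module $U$, we write $\tr_U$ both for the trace
$\Sc_m\to\KK$ and for its extension
$\tr_U\ot\mathrm{id}\colon\Sc_m\ot A_q\to A_q$.

\subsection{Characters and induction}
All modules are finite-dimensional left modules. As in \cite{JLZ}, the character
of an $\Hc_m$-module $W$ is regarded as the element
\begin{equation}\label{e:char}
\chi^W=\sum_{\si\in\Sym_m}\tr_W(T_{\si^{-1}})\,T_\si\in\Hc_m.
\end{equation}
For modules $W$ over $\Hc_r$ and $W'$ over $\Hc_s$, let $W\circ W'$ be the
$\Hc_{r+s}$-module induced from the $\Hc_r\ot\Hc_s$-module $W\ot W'$.

For generic $q$ the following facts are standard; see \cite{DJ} and
\cite[Chapters 7--9]{GP}. The algebra $\Hc_m$ is split semisimple, with simple
modules $V^\lambda$ for $\lambda\vdash m$. The modules $V^{(m)}$ and $V^{(1^m)}$
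are one-dimensional, and $T_k$ acts on them by $q$ and $-q^{-1}$ respectively.
Induction multiplicities are those of the symmetric groups:
\begin{equation}\label{e:LR}
V^\lambda\circ V^\nu\cong\bigoplus_\kappa(V^\kappa)^{\oplus c_{\lambda\nu}^\kappa},
\qquad\text{where}\quad
\mathbb S_\lambda\mathbb S_\nu=\sum_\kappa c_{\lambda\nu}^\kappa\mathbb S_\kappa
\end{equation}
and $\mathbb S_\lambda$ is the Schur function. We put
$\chi_q^\lambda=\chi^{V^\lambda}$. Formula \eqref{e:LR} is not needed before
Section 4.

\section{Quantum immanants and the trace formula}

\subsection{Quantum immanants}
From now on $I=(i_1\le\dots\le i_m)$ denotes a nondecreasing word, which we also
view as a multiset. It determines, and is determined by, its weight $\mu$. Set
\[
m_{q^2}(I)=\prod_{i=1}^n(\mu_i)_{q^2}!,\qquad
(r)_y!=\prod_{j=1}^r(1+y+\dots+y^{j-1})=\sum_{\tau\in\Sym_r}y^{l(\tau)}.
\]
The \emph{quantum immanant} attached in \cite{JLZ} to an $\Hc_m$-module $W$ is
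\[
\Imm_{\chi^W}(X_I)=\bra I\chi^W\XX\ket I\in A_q.
\]

\subsection{Schur--Weyl--Jimbo duality}
For an $\Hc_m$-module $W$, let
\[
U(W)=\Hom_{\Hc_m}(W,M).
\]
The algebra $\Sc_m$ acts on this space by composition.

For generic $q$, Jimbo's theorem \cite{Ji} states that
$M\cong\bigoplus_{\lambda\vdash m}U^\lambda\ot V^\lambda$ as a module over
$U_q(\mathfrak{gl}_n)\ot\Hc_m$. Here $U^\lambda$ is irreducible of highest
weight $\lambda$ if $\lambda$ has at most $n$ parts, and is zero otherwise. One
realizes $U^\lambda$ inside $M$ as $U^\lambda\ot v$, for any nonzero
$v\in V^\lambda$. The elements of $U(V^\lambda)$ are the maps $w\mapsto u\ot w$
with $u\in U^\lambda$. Hence $f\mapsto f(v)$ is an isomorphism
\begin{equation}\label{e:ident}
U(V^\lambda)\cong U^\lambda\ot v
\end{equation}
of $\Sc_m$-modules, and the right side of \eqref{e:main} is
$\tr_{U(V^\lambda)}(\Pc_\mu\XX\Pc_\mu)$. The duality is needed only for this
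translation.

\begin{theorem}\label{t:trace}
Let $\KK$ be any field and $q\in\KK^\times$. For every $\Hc_m$-module $W$ and
every nondecreasing word $I$ of length $m$ and weight $\mu$,
\begin{equation}\label{e:trace}
\Imm_{\chi^W}(X_I)=m_{q^2}(I)\,\tr_{U(W)}(\Pc_\mu\XX\Pc_\mu).
\end{equation}
In particular, for generic $q$, formula \eqref{e:main} holds for all $m$, $n$,
$\lambda\vdash m$ and $I$.
\end{theorem}

\subsection{The proof of Theorem \ref{t:trace}}

\begin{lemma}\label{l:dual}
For $1\le k<m$, we have in $\Hc_m\ot\Hc_m$
\[
\sum_{\si\in\Sym_m}T_kT_\si\ot T_{\si^{-1}}
=\sum_{\si\in\Sym_m}T_\si\ot T_{\si^{-1}}T_k.
\]
\end{lemma}

\begin{proof}
Split $\Sym_m$ into pairs $\{\si,\tau\}$ with $\tau=s_k\si$ and
$l(\tau)>l(\si)$. By \eqref{e:mult} and $T_k^2=1+zT_k$, such a pair contributes
\[
T_\tau\ot T_{\si^{-1}}+T_\si\ot T_{\tau^{-1}}+z\,T_\tau\ot T_{\tau^{-1}}
\]
to each side.
\end{proof}

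\begin{lemma}\label{l:proj}
As operators on $M$,
\[
\sum_{\si\in\Sym_m}T_\si\ket I\bra IT_{\si^{-1}}=m_{q^2}(I)\,\Pc_\mu.
\]
\end{lemma}

\begin{proof}
Let $\si I$ be the word with the letter $i_a$ in position $\si(a)$. Let $t(\si)$
count the pairs $a<b$ with $\si(a)>\si(b)$ and $i_a=i_b$. Then
\begin{equation}\label{e:orbit}
T_\si\ket I=q^{t(\si)}\ket{\si I},
\end{equation}
by induction on $l(\si)$. Indeed, if $l(s_k\si)>l(\si)$, then
$a=\si^{-1}(k)$ is less than $b=\si^{-1}(k+1)$, and $(a,b)$ is the one new
inversion of $s_k\si$. Positions $k,k+1$ of $\si I$ hold the letters
$i_a\le i_b$. By \eqref{e:R}, $T_k$ exchanges them, with a factor $q$ exactly
when $i_a=i_b$.

By \eqref{e:orbit} and its transpose, the sum in the lemma is
$\sum_\si q^{2t(\si)}\ket{\si I}\bra{\si I}$. Fix a word $J$ of weight $\mu$. A
permutation with $\si I=J$ consists of one bijection for each letter $i$, from
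its $\mu_i$ positions in $I$ to its positions in $J$. The number $t(\si)$ is the
total number of inversions of these bijections. So $\ket J\bra J$ has
coefficient $\prod_i(\mu_i)_{q^2}!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trace}]
Define $\iota\colon W^*\to U(W)$ and $\pi\colon U(W)\to W^*$ by
\[
\iota(\varphi)(w)=\sum_{\si\in\Sym_m}\varphi(T_{\si^{-1}}w)\,T_\si\ket I,
\qquad
\pi(f)(w)=\bra If(w).
\]
Lemma \ref{l:dual} gives $T_k\,\iota(\varphi)(w)=\iota(\varphi)(T_kw)$, so
$\iota(\varphi)$ does lie in $U(W)$. Every $f\in U(W)$ is $\Hc_m$-linear, so
Lemma \ref{l:proj} gives
\[
(\iota\pi f)(w)=\sum_\si T_\si\ket I\bra IT_{\si^{-1}}f(w)
=m_{q^2}(I)\,\Pc_\mu f(w).
\]
Now let $F\in\Sc_m$. Directly from the definitions,
\[
(\pi F\iota)(\varphi)=\sum_\si\bra IFT_\si\ket I\;\varphi\circ T_{\si^{-1}}.
\]
The operator $\varphi\mapsto\varphi\circ T_{\si^{-1}}$ on $W^*$ has trace
$\tr_W(T_{\si^{-1}})$. Therefore
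\begin{align*}
m_{q^2}(I)\,\tr_{U(W)}(\Pc_\mu F\Pc_\mu)
&=\tr_{U(W)}(F\iota\pi)=\tr_{W^*}(\pi F\iota)\\
&=\sum_\si\tr_W(T_{\si^{-1}})\bra IFT_\si\ket I=\bra I\chi^WF\ket I.
\end{align*}
Take $F=F_i$ from \eqref{e:expand}, multiply by $a_i$ and sum over $i$. This is
\eqref{e:trace}. For generic $q$ we have $m_{q^2}(I)\ne0$, and the case
$W=V^\lambda$ is \eqref{e:main} by \eqref{e:ident}.
\end{proof}

\begin{remark}
For generic $q$ one could also reach \eqref{e:main} by reading the right side of
\cite[Proposition 3.1]{JLZ} as a trace. That route is not taken in \cite{JLZ}.
It depends on \cite[Proposition 2.1]{JLZ}, and through it on Schur elements, the
formula for the primitive idempotents, and semisimplicity. Passing to $W^*$
makes these unnecessary.
\end{remark}

\section{The quantum Littlewood correspondences I and II}

In the rest of the paper $q$ is generic. For an $\Hc_m$-module $W$, put
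$\Theta(W)=\tr_{U(W)}(\XX_m)$. The $\Pc_\mu$ are idempotents with sum $1$, so
Theorem \ref{t:trace} gives
\begin{equation}\label{e:Theta}
\Theta(W)=\sum_{|I|=m}\frac{\Imm_{\chi^W}(X_I)}{m_{q^2}(I)}.
\end{equation}
Since $\chi^W$ preserves weights, the term indexed by $I$ is homogeneous in
$A_q$, and its degree is the weight of $I$. Thus the normalized immanants are
the homogeneous components of $\Theta(W)$.

Let $\Lambda$ be the algebra of symmetric functions over $\KK$, with elementary,
complete and power sum functions $e_k$, $h_k$ and $p_k$.

\begin{proposition}\label{p:hom}
The linear map $\Psi\colon\Lambda\to A_q$ given by
$\Psi(\mathbb S_\lambda)=\Theta(V^\lambda)$ is an algebra homomorphism.
\end{proposition}

\begin{proof}
The map $\Theta$ is additive on direct sums. By \eqref{e:LR}, it suffices to
show that $\Theta(W\circ W')=\Theta(W)\Theta(W')$ for modules $W$ over $\Hc_r$
and $W'$ over $\Hc_s$. Frobenius reciprocity gives
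\[
U(W\circ W')\cong\Hom_{\Hc_r\ot\Hc_s}(W\ot W',M_r\ot M_s)=U(W)\ot U(W').
\]
The isomorphism is restriction of maps, so it commutes with the action of
$\Sc_{r+s}\subseteq\Sc_r\ot\Sc_s$. Write $\XX_r=\sum_iF_i\ot a_i$ and
$\XX_s=\sum_jG_j\ot b_j$ as in \eqref{e:expand}. Then
$\XX_{r+s}=\sum_{i,j}(F_i\ot G_j)\ot a_ib_j$, and its trace is
\[
\sum_{i,j}\tr_{U(W)}(F_i)\tr_{U(W')}(G_j)\,a_ib_j=\Theta(W)\Theta(W').\qedhere
\]
\end{proof}

The next statement contains \cite[Theorems 4.1 and 4.3]{JLZ}. Correspondence I
is the case $I=(1,\dots,n)$, in which the $I_j$ are complementary subsets and
all denominators are $1$. Correspondence II is the case of general $I$, which
may also be summed over $I$.

\begin{theorem}\label{t:I-II}
Let $I$ be a nondecreasing word of length $m$. Every linear relation in
$\Lambda$ among products $\mathbb S_{\lambda^1}\cdots\mathbb S_{\lambda^l}$ of
degree $m$ remains true in $A_q$ when each product is replaced by
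\begin{equation}\label{e:replace}
\sum_{(I_1,\dots,I_l)}
\frac{\Imm_{\chi_q^{\lambda^1}}(X_{I_1})}{m_{q^2}(I_1)}\cdots
\frac{\Imm_{\chi_q^{\lambda^l}}(X_{I_l})}{m_{q^2}(I_l)}.
\end{equation}
The sum runs over the sequences of nondecreasing words with $|I_j|=|\lambda^j|$
whose multiset union is $I$.
\end{theorem}

\begin{proof}
Let $\mu$ be the weight of $I$. By \eqref{e:Theta}, the sum \eqref{e:replace} is
the component of degree $\mu$ of
$\Psi(\mathbb S_{\lambda^1})\cdots\Psi(\mathbb S_{\lambda^l})$. Apply $\Psi$ to
the relation and take this component.
\end{proof}

Write ${\det}_q(X_I)$ and $\per_q(X_I)$ for the immanants attached to $(1^m)$
and $(m)$. The element $\chi=\chi_q^{(1^m)}=\sum_\si(-q)^{-l(\si)}T_\si$
satisfies $T_k\chi=-q^{-1}\chi$. If $i_k=i_{k+1}$, then $\bra IT_k=q\bra I$,
which forces $\bra I\chi=0$. Together with \eqref{e:orbit}, this gives
\begin{equation}\label{e:sign}
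\bra I\chi_q^{(1^m)}=
\begin{cases}
\sum_\si(-q)^{-l(\si)}\bra{\si I}, & I\text{ strictly increasing},\\
0, & \text{otherwise}.
\end{cases}
\end{equation}
So ${\det}_q(X_I)$ is the usual principal quantum minor in the first case, and
is zero in the second.

For $\lambda=(\lambda_1,\dots,\lambda_l)\vdash m$, let $\psi_q^\lambda$ be the
character of $V^{(1^{\lambda_1})}\circ\dots\circ V^{(1^{\lambda_l})}$, and let
$\phi_q^\lambda$ be that of $V^{(\lambda_1)}\circ\dots\circ V^{(\lambda_l)}$.
The $q$-Littlewood--Merris--Watkins identities read as follows.

\begin{corollary}\label{c:LMW}
With sums over the sequences of nondecreasing words of lengths
$\lambda_1,\dots,\lambda_l$ and multiset union $I$,
\begin{align*}
\Imm_{\psi_q^\lambda}(X_I)&=m_{q^2}(I)\sum_{(I_1,\dots,I_l)}
{\det}_q(X_{I_1})\cdots{\det}_q(X_{I_l}),\\
\Imm_{\phi_q^\lambda}(X_I)&=m_{q^2}(I)\sum_{(I_1,\dots,I_l)}
\frac{\per_q(X_{I_1})}{m_{q^2}(I_1)}\cdots\frac{\per_q(X_{I_l})}{m_{q^2}(I_l)}.
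\end{align*}
\end{corollary}

\begin{proof}
Take homogeneous components in
$\Theta(W_1\circ\dots\circ W_l)=\Theta(W_1)\cdots\Theta(W_l)$. In the first
identity only strictly increasing $I_j$ contribute, and for these
$m_{q^2}(I_j)=1$.
\end{proof}

\begin{remark}
The first identity is printed in \cite[Corollary 4.4]{JLZ} without the factor
$m_{q^2}(I)$. The factor is needed: for $\lambda=(1,1)$ and $I=(1,1)$, the left
side is $(1+q^2)x_{11}^2$ and the sum is $x_{11}^2$.
\end{remark}

\section{The $q$-Goulden--Jackson identities and correspondence III}

\subsection{The Bethe subalgebra}
For $k\ge0$ put
\[
\alpha_k=\Psi(e_k)=\sum_{|I|=k}{\det}_q(X_I),\qquad
\beta_k=\Psi(h_k)=\sum_{|I|=k}\frac{\per_q(X_I)}{m_{q^2}(I)},
\]
and put $\alpha_k=\beta_k=0$ for $k<0$. These elements commute, because
$\Lambda$ is commutative. For the $\alpha_k$ this was first proved in
\cite{DL1}. By \eqref{e:sign}, $\alpha_k=0$ for $k>n$. So the image of $\Psi$ is
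the Bethe subalgebra $\mathfrak R_n=\KK[\alpha_1,\dots,\alpha_n]$.

A diagonal matrix with commuting entries satisfies the relations of $A_q$. Thus
$x_{ij}\mapsto\delta_{ij}x_i$ defines a homomorphism
$A_q\to\KK[x_1,\dots,x_n]$. By \eqref{e:sign} it sends $\alpha_k$ to
$e_k(x_1,\dots,x_n)$. Hence $\alpha_1,\dots,\alpha_n$ are algebraically
independent, and $\mathfrak R_n$ has a field of fractions.

Correspondence III also contains a statement about power sums. Let
\[
P^q=\sum_{i,j}q^{\operatorname{sgn}(i-j)}\ket{i,j}\bra{j,i},\qquad
Y*Z=\tr_1(P^qY_1Z_2),
\]
where $Y,Z$ are $n\times n$ matrices over $A_q$ and $\tr_1$ is the partial trace
over the first factor. Put $X^{[1]}=X$ and $X^{[k]}=X^{[k-1]}*X$. The next
proposition restates the known quantum Newton identities; see \cite{DL3} and
\cite[\S5.4]{CFRS}. They are quoted without proof in \cite{JLZ}. For
completeness we include the usual antisymmetrizer argument, as in \cite{CFRS}.

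\begin{proposition}\label{p:newton}
For $k\ge1$, we have $\Psi(p_k)=\tr X^{[k]}$.
\end{proposition}

\begin{proof}
The operators $P^q_{a,a+1}$ on $M_k$ are the ordinary flips conjugated by
$\ket J\mapsto q^{\mathrm{inv}(J)}\ket J$, where $\mathrm{inv}(J)$ counts the
inversions of $J$. So they define an action of $\Sym_k$. Let $\Ac_k$ be its
idempotent antisymmetrizer. The row space $L$ of $\Ac_k$ has as a basis the
covectors \eqref{e:sign} with $I$ strictly increasing, and the corresponding
$\ket I$ give the dual basis. By \eqref{e:orbit} and \eqref{e:sign}, $L$ is also
the row space of $\chi_q^{(1^k)}$. It is therefore stable under right
multiplication by $\Sc_k$, and
\[
\Ac_k\XX_k\Ac_k=\Ac_k\XX_k,\qquad
\tr(\Ac_k\XX_k)=\sum_I\bra I\chi_q^{(1^k)}\XX_k\ket I=\alpha_k.
\]
Let $D^{(k)}=k\tr_{1,\dots,k-1}(\Ac_k\XX_k)$, so that $D^{(1)}=X$. For $k\ge2$
substitute
\[
k\Ac_k=\Ac_{k-1}-(k-1)\Ac_{k-1}P^q_{k-1,k}\Ac_{k-1}.
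\]
In the second term, move the left factor $\Ac_{k-1}$ around the partial trace
and absorb it using $\Ac_{k-1}\XX_{k-1}\Ac_{k-1}=\Ac_{k-1}\XX_{k-1}$. This gives
$D^{(k)}=\alpha_{k-1}X-D^{(k-1)}*X$. Iterating and taking the trace, we obtain
\[
k\alpha_k=\sum_{j=1}^k(-1)^{j-1}\alpha_{k-j}\tr X^{[j]}.
\]
These equations determine the $\tr X^{[j]}$ recursively. By Newton's identities
in $\Lambda$, the $\Psi(p_j)$ satisfy the same equations.
\end{proof}

\subsection{The $q$-Goulden--Jackson identities and the third correspondence}
The last two results are \cite[Theorems 5.6 and 5.7]{JLZ}. The hypothesis
$|\lambda|\le n$ made in the second of these is not needed.

\begin{theorem}\label{t:GJ}
Let $\lambda\vdash m$ have conjugate $\lambda^T$, and let $\mathcal E\in\Hc_m$
be a primitive idempotent with $\mathcal EV^\lambda\ne0$. Then
\[
\det(\alpha_{\lambda^T_i-i+j})=\det(\beta_{\lambda_i-i+j})
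=\tr_M(\mathcal E\XX_m)
=\sum_{|I|=m}\frac{\Imm_{\chi_q^\lambda}(X_I)}{m_{q^2}(I)},
\]
where the determinants have sizes $\lambda_1$ and $\lambda_1^T$ respectively.
\end{theorem}

\begin{proof}
All four expressions equal $\Psi(\mathbb S_\lambda)$. For the determinants,
apply $\Psi$ to the Jacobi--Trudi identities \cite[I.3]{Ma}
\[
\mathbb S_\lambda=\det(e_{\lambda^T_i-i+j})=\det(h_{\lambda_i-i+j}).
\]
The idempotent $\mathcal E$ projects $M$ onto $U^\lambda\ot v$, where $v$ spans
$\mathcal EV^\lambda$. So the third expression is $\Theta(V^\lambda)$ by
\eqref{e:ident}. The fourth is $\Theta(V^\lambda)$ by \eqref{e:Theta}.
\end{proof}

\begin{theorem}\label{t:III}
Let $\omega_1,\dots,\omega_n$ be the roots of
$\sum_{k=0}^n(-1)^k\alpha_kt^{n-k}$ in an algebraic closure of the field of
fractions of $\mathfrak R_n$. For every partition $\lambda$,
\[
\mathbb S_\lambda(\omega_1,\dots,\omega_n)
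=\sum_{|I|=|\lambda|}\frac{\Imm_{\chi_q^\lambda}(X_I)}{m_{q^2}(I)}.
\]
Moreover, the values of $e_k$, $h_k$ and $p_k$ at $(\omega_1,\dots,\omega_n)$
are $\alpha_k$, $\beta_k$ and $\tr X^{[k]}$.
\end{theorem}

\begin{proof}
The homomorphisms $\Psi$ and $f\mapsto f(\omega_1,\dots,\omega_n)$ agree on
every $e_k$, so they agree on $\Lambda$. Now use \eqref{e:Theta} and
Proposition \ref{p:newton}.
\end{proof}

\begin{thebibliography}{CFRS}

\bibitem[Br]{Br} M. Brou\'e, \emph{Higman's criterion revisited},
Michigan Math. J. \textbf{58} (2009), 125--179.

\bibitem[CFRS]{CFRS} A. Chervov, G. Falqui, V. Rubtsov and A. Silantyev,
\emph{Algebraic properties of Manin matrices II: $q$-analogues and integrable
systems}, Adv. in Appl. Math. \textbf{60} (2014), 25--89; arXiv:1210.3529.

\bibitem[DJ]{DJ} R. Dipper and G. James, \emph{Blocks and idempotents of Hecke
algebras of general linear groups}, Proc. London Math. Soc. \textbf{54} (1987),
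57--82.

\bibitem[DL1]{DL1} M. Domokos and T. H. Lenagan, \emph{Conjugation coinvariants
of quantum matrices}, Bull. London Math. Soc. \textbf{35} (2003), 503--512.

\bibitem[DL2]{DL2} M. Domokos and T. H. Lenagan, \emph{Representation rings of
quantum groups}, J. Algebra \textbf{282} (2004), 103--128; arXiv:math/0308289.

\bibitem[DL3]{DL3} M. Domokos and T. H. Lenagan, \emph{The traces of quantum
powers commute}, arXiv:math/0302063.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter
groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[GJ]{GJ} I. P. Goulden and D. M. Jackson, \emph{Immanants, Schur
functions, and the MacMahon master theorem}, Proc. Amer. Math. Soc.
\textbf{115} (1992), 605--612.

\bibitem[GPS]{GPS} D. Gurevich, P. Pyatov and P. Saponov, \emph{The $GL(m|n)$
type quantum matrix algebras II: the structure of the characteristic subalgebra
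and its spectral parameterization}, arXiv:math/0508506.

\bibitem[Ji]{Ji} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$,
Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11}
(1986), 247--252.

\bibitem[JLZ]{JLZ} N. Jing, Y. Liu and J. Zhang, \emph{Quantum Littlewood
correspondences}, arXiv:2505.00406.

\bibitem[JLZ2]{JLZ2} N. Jing, Y. Liu and J. Zhang, \emph{Immanant inequalities
and weight spaces}, arXiv:2508.20382.

\bibitem[JLZ3]{JLZ3} N. Jing, Y. Liu and J. Zhang, \emph{Quantum super
Littlewood correspondences}, arXiv:2604.20212.

\bibitem[KS]{KS} M. Konvalinka and M. Skandera, \emph{Generating functions for
Hecke algebra characters}, Canad. J. Math. \textbf{63} (2011), 413--435.

\bibitem[Ko]{Ko} B. Kostant, \emph{Immanant inequalities and $0$-weight spaces},
J. Amer. Math. Soc. \textbf{8} (1995), 181--186.

\bibitem[Li]{Li} D. E. Littlewood, \emph{The theory of group characters and
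matrix representations of groups}, Oxford University Press, 1940.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MW]{MW} R. Merris and W. Watkins, \emph{Inequalities and identities for
generalized matrix functions}, Linear Algebra Appl. \textbf{64} (1985),
223--242.

\bibitem[S]{S} I. Schur, \emph{\"Uber endliche Gruppen und Hermitesche Formen},
Math. Z. \textbf{1} (1918), 184--207.

\end{thebibliography}
\end{document}
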